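\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]

\title{Disjoint Maximal Independent Sets in Planar Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a strengthening of the Four Color Theorem: for any independent set $S$ of vertices of degree at least $12$ in a planar triangulation, there is a proper $4$-coloring in which every color class dominates $S$. The same method shows that every planar triangulation has two maximal independent sets that share only vertices of degree $6$, $8$ or $10$. Our motivation is the question of Goddard and Henning [Appl.\ Math.\ Comput., 2020] whether every planar triangulation has three disjoint maximal independent sets. We do not settle this question. We answer it affirmatively for two classes, each of which contains the triangulations with all degrees odd and the planar $3$-trees. We also observe that the bound $n/3$ of Francis, Illickan, Jose and Rajendraprasad on the independent domination number fails for non-simple triangulations, where the best constant is $1/2$.

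\paragraph{Keywords:}
Maximal independent sets, Independent dominating sets, Idomatic number, Kempe chains, Planar triangulations.
\\ \noindent
\textbf{2020 AMS Subject Classification} 05C69, 05C15, 05C10.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and loopless, and they are simple except where we say otherwise. A \emph{triangulation} is a plane graph in which every face, including the outer one, is a triangle. A set $D$ of vertices \emph{dominates} a vertex $v$ if it contains $v$ or a neighbor of $v$. An independent set is maximal exactly when it dominates every vertex, so maximal independent sets are also called \emph{independent dominating sets}. The least size of such a set in a graph $G$ is the \emph{independent domination number} $\iota(G)$.

Matheson and Tarjan~\cite{MT} found three disjoint dominating sets in every triangulation. Goddard and Henning~\cite{GH20} asked whether all three can be chosen independent. A positive answer would give $\iota(G)\le n/3$ for every triangulation $G$ on $n$ vertices. This inequality was conjectured by Botler, Fernandes and Guti\'errez~\cite{BFG} and proved by Francis, Illickan, Jose and Rajendraprasad~\cite{FIJR}. Their proof enlarges the classes of a partial $4$-coloring to maximal independent sets and bounds the sum of the four sizes. The enlarged sets may overlap, because the neighbors of a vertex of even degree may use only two colors. To obtain disjoint sets, such vertices have to be avoided altogether. Our first result does this at any number of pairwise non-adjacent vertices of large degree simultaneously.

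\begin{theorem}\label{thm:color}
Let $G$ be a triangulation and let $S$ be an independent set of vertices of degree at least $12$. Then $G$ has a proper $4$-coloring in which the closed neighborhood of every vertex of $S$ contains all four colors.
\end{theorem}

If a vertex has odd degree or lies in a $K_4$, then its neighborhood contains an odd cycle, and so its closed neighborhood has all four colors in every proper $4$-coloring. This gives the following consequence.

\begin{corollary}\label{cor:four}
Let $G$ be a triangulation on $n\ge4$ vertices. Suppose that the vertices of even degree that lie in no $K_4$ are pairwise non-adjacent and have degree at least $12$. Then $V(G)$ can be partitioned into four maximal independent sets. In particular, $\iota(G)\le n/4$.
\end{corollary}

Theorem~\ref{thm:color} can also be read as a statement about faces. Given a $2$-connected plane graph, put a new vertex in each face and join it to the boundary of that face. Applying the theorem to the new vertices of degree at least $12$ gives the next corollary.

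\begin{corollary}\label{cor:faces}
Every $2$-connected plane graph has a proper $4$-coloring in which every face has at most three colors, and every face of length other than $4$, $6$, $8$ and $10$ has exactly three.
\end{corollary}

To our knowledge, it is not known whether every triangulation has even two disjoint maximal independent sets. Our second result applies to all triangulations and confines the overlap to three degrees.

\begin{theorem}\label{thm:two}
Every triangulation has two maximal independent sets such that every vertex common to both has degree $6$, $8$ or $10$. In particular, a triangulation with no vertex of these degrees has two disjoint maximal independent sets.
\end{theorem}

The third result gives three disjoint sets and puts no restriction on the degrees.

\begin{theorem}\label{thm:three}
Let $G$ be a triangulation. Suppose that some set $K\subseteq V(G)$ meets every face, and that $G[N(v)\cap K]$ contains an odd cycle for every $v\in K$. Then $G$ has three disjoint maximal independent sets. In particular, this holds if every face has a vertex that lies in a $K_4$.
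\end{theorem}

These theorems fall short of a full answer to the question of Goddard and Henning. The earlier positive cases that we know of are collected in~\cite{BFG}. They are the Eulerian triangulations, the triangulations with all degrees odd, and the planar $3$-trees. In each of these, every proper coloring with the least number of colors already has dominating color classes. Under the hypotheses of Corollary~\ref{cor:four} or Theorem~\ref{thm:three}, an arbitrary coloring need not work.

Two other results are close to Theorem~\ref{thm:color}. Asayama, Kawasaki, Kim, Nakamoto and Ozeki~\cite{AKKNO} showed that every triangulation on at least four vertices has a proper $5$-coloring with at least three colors in every open neighborhood. The octahedron shows that the fifth color cannot be dropped in general. Hoffmann and Kriegel~\cite{HK} showed that every $2$-connected bipartite plane graph has a proper $3$-coloring with three colors on every face. Corollary~\ref{cor:faces} removes the assumption of bipartiteness, at the cost of a fourth color and of the short even faces.

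\subsection{Terminology and notation}

We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$, and extend this notation to sets by taking unions. A \emph{$k$-vertex} has degree $k$, and a \emph{$k^+$-vertex} has degree at least $k$. A vertex $v$ of a plane graph, possibly with parallel edges, is a \emph{hub} if it has degree at least three, its edges lead to distinct vertices, and all faces at $v$ are triangles. The edges of these triangles that are not incident with $v$ form a cycle, the \emph{link} of $v$. In a triangulation on at least four vertices, every vertex is a hub.

Consider a proper coloring with colors $1,2,3,4$. The vertices colored $1$ or $2$ form one \emph{side}, and those colored $3$ or $4$ form the other. A \emph{chain} is a component of the subgraph induced by one side; it may be a single vertex. A chain is \emph{opposite} to $v$ if it lies on the side that does not contain $v$. To \emph{swap} a chain is to exchange its two colors. A swap keeps the coloring proper and changes neither the sides nor the chains.

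\section{Proof of Theorem~\ref{thm:color}}

The main step is Lemma~\ref{lem:main}, which gives every chosen vertex neighbors of both colors of the opposite side. We start from a coloring with as many chains as possible. By Euler's formula (Observation~\ref{obs:euler}), each vertex that is in danger is then adjacent to at least four opposite chains. Planarity and Hall's theorem provide such a vertex with a chain of its own, and we decide one at a time whether to swap these chains. Theorem~\ref{thm:color} follows by applying the lemma twice, with the four colors paired in two different ways.

\begin{observation}\label{obs:euler}
Let $v$ be a hub of degree $2d$ in a plane graph $H$, possibly with parallel edges. Let $Q_1,\dots,Q_r$ be disjoint connected subgraphs of $H-v$ that each meet $N(v)$ and together cover $N(v)$. If no two consecutive vertices of the link of $v$ lie in the same $Q_i$, then $r\ge d+1$.
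\end{observation}

\begin{proof}
The link of $v$ bounds a face $f$ of $H-v$. Keep only the link and a spanning tree of each $Q_i$, and contract these trees. No edge of the link has both ends in one tree. So we obtain a connected loopless plane graph with $r$ vertices and $2d$ edges, in which $f$ is still a face of length $2d$. The other faces have total length $2d$, and each has length at least two. Hence there are at most $d+1$ faces in all, and Euler's formula gives
\[
r\ \ge\ 2+2d-(d+1)\ =\ d+1. \qedhere
\]
\end{proof}

The set $S$ in the next lemma need not be independent.

\begin{lemma}\label{lem:main}
Let $H$ be a plane graph, possibly with parallel edges, and let $S$ be a set of hubs of degree at least $12$. Let $(A,B)$ be a partition of $V(H)$ such that $H[A]$ and $H[B]$ are bipartite. Then $H$ has a proper $4$-coloring such that
\begin{enumerate}[(i)]
\item the vertices of $A\setminus S$ have colors in $\{1,2\}$, and those of $B\setminus S$ have colors in $\{3,4\}$;
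\item every vertex of $S$ colored $1$ or $2$ has neighbors of both colors $3$ and $4$, and every vertex of $S$ colored $3$ or $4$ has neighbors of both colors $1$ and $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proper $4$-colorings that satisfy~(i) exist, since $H[A]$ and $H[B]$ are bipartite. Choose one with the largest number of chains. We will reach~(ii) by swaps alone, and these preserve~(i).

Call a vertex $v\in S$ \emph{critical} if no chain opposite to $v$ contains two neighbors of $v$ with different colors. Swaps do not affect which vertices are critical. A vertex of $S$ that is not critical satisfies~(ii) after any sequence of swaps, so only the critical vertices need attention.

\begin{claim}\label{cl:four}
Every critical vertex has neighbors in at least four opposite chains.
\end{claim}

Let $v$ be critical. By symmetry, assume that its color is $1$ or $2$. Two consecutive vertices of the link of $v$ cannot both lie on the side of $v$, since they form a triangle with $v$. They cannot both lie on the other side either, since they would then belong to one chain and have different colors. So the link alternates between the two sides, and $v$ has degree $2d$ for some $d\ge6$.

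Let $k$ be the number of opposite chains that meet $N(v)$. Let $Q$ be the chain containing $v$, and let $\ell$ be the number of components of $Q-v$. Each of these components meets $N(v)$. Observation~\ref{obs:euler}, applied to the $k$ chains and the $\ell$ components, gives
\begin{equation}\label{eq:sum}
k+\ell\ \ge\ d+1\ \ge\ 7 .
\end{equation}
Since $v$ is critical, we could swap some of the $k$ chains so that all neighbors of $v$ on the opposite side have color $3$, and then recolor $v$ with $4$. The resulting coloring is proper, and it satisfies~(i) because $v\in S$. In this coloring, $Q$ is replaced by $\ell$ chains, while the $k$ opposite chains are joined through $v$ into one. All other chains are unchanged. Thus the number of chains changes by $(\ell-1)-(k-1)=\ell-k$. By our choice of coloring, $k\ge\ell$. Together with~\eqref{eq:sum}, this gives $k\ge4$ and proves the claim.

\begin{claim}\label{cl:hall}
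Let $X$ be a nonempty set of critical vertices on one side. Then at least $|X|+2$ chains of the other side meet $N(X)$.
\end{claim}

Let $m$ be the number of these chains. Contract each of them to a vertex, keep only the edges between $X$ and the contracted vertices, and discard parallel copies of edges. This gives a simple bipartite planar graph on $|X|+m\ge5$ vertices, which has at most $2(|X|+m)-4$ edges. By Claim~\ref{cl:four}, it has at least $4|X|$ edges. Hence $m\ge|X|+2$, as claimed.

\medskip
Let $X_0$ be the set of critical vertices colored $1$ or $2$. By Claim~\ref{cl:hall} and Hall's theorem, we can assign distinct opposite chains $\mu(v)$ to the vertices $v\in X_0$ so that $\mu(v)$ contains a neighbor of $v$. The rest of the argument adapts the known fact that a hypergraph is $2$-colorable if every nonempty family of $t$ edges covers at least $t+1$ vertices (Lov\'asz~\cite{Lov}).

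We maintain a set $X\subseteq X_0$ of waiting vertices, starting with $X=X_0$. A chain with colors in $\{3,4\}$ is \emph{frozen} if it is not in $\mu(X)$. Frozen chains are never swapped. As long as $X$ is nonempty, Claim~\ref{cl:hall} shows that more than $|X|$ opposite chains meet $N(X)$. So some $v\in X$ has a neighbor $w$ in a frozen chain. Swap $\mu(v)$, if necessary, so that the neighbors of $v$ in $\mu(v)$ have a color different from that of $w$. Then remove $v$ from $X$, which freezes $\mu(v)$. Now $v$ has neighbors of colors $3$ and $4$ in frozen chains. When $X$ becomes empty, every vertex of $X_0$ satisfies~(ii).

Finally, treat the critical vertices colored $3$ or $4$ in the same way. This swaps only chains with colors in $\{1,2\}$, so the vertices of $X_0$ continue to satisfy~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
By the Four Color Theorem~\cite{AH,AHK}, $V(G)$ has a partition into two sets that induce bipartite graphs. Apply Lemma~\ref{lem:main} to this partition and to $S$, and call the resulting coloring $\phi$. Put
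\[
A=\phi^{-1}(\{1,3\}),\qquad B=\phi^{-1}(\{2,4\}).
\]
Under $\phi$, every vertex of $S$ has neighbors of both colors $1$ and $2$, or of both colors $3$ and $4$. In either case, it has a neighbor in $A$ and a neighbor in $B$. These neighbors lie outside $S$, since $S$ is independent.

Both $G[A]$ and $G[B]$ are bipartite. Apply Lemma~\ref{lem:main} again, now to $(A,B)$ and $S$, and call the resulting coloring $\psi$. Let $v\in S$. By~(i), $v$ has a neighbor on each side of $\psi$. The vertex $v$ and a neighbor on its own side carry the two colors of that side. By~(ii), both colors of the other side also appear in $N(v)$. Hence $N[v]$ contains all four colors.
\end{proof}

\section{Proofs of Theorems~\ref{thm:two} and~\ref{thm:three}}

Both proofs construct a partial coloring and then enlarge its classes, using the following observation. In both we also set aside an independent set of $4$-vertices, put a diagonal in the link of each, and later use these vertices to repair their neighbors. This way of treating $4$-vertices is due to Francis, Illickan, Jose and Rajendraprasad~\cite{FIJRtotal,FIJR}.

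\begin{observation}\label{obs:extend}
Let $C_1,\dots,C_k$ be independent sets in a graph, and let $D_i$ be any maximal independent set containing $C_i$. A vertex that has neighbors in at least $k-1$ of the sets $C_i$ lies in at most one of the sets $D_i$.
\end{observation}

\begin{proof}
A vertex with a neighbor in $C_i$ does not belong to $D_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The statement is clear for a triangle, so let $G$ be a triangulation on at least four vertices. Let $I$ be an independent set of $4$-vertices that is maximal under inclusion. Form a plane graph $H$ by deleting each $u\in I$ and drawing a diagonal of its link in its place. This may create parallel edges, but it creates no loops. Every vertex outside $N[I]$ is a hub of $H$ and has the same link as in $G$. Let $S$ be the set of $12^+$-vertices outside $N[I]$.

By the Four Color Theorem and Lemma~\ref{lem:main}, $H$ has a proper $4$-coloring that satisfies~(ii) for $S$. Let $C$ and $C'$ be the classes of colors $1$ and $3$. Both are independent in $G$. Call a vertex \emph{covered} if it has a neighbor in $C\cup C'$ in the graph $G$. The vertices of $S$ are covered by~(ii). So is every vertex whose neighbors carry at least three colors. This includes the vertices of $I$, whose neighborhoods contain triangles of $H$, and the vertices of odd degree outside $N[I]$.

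Suppose that some $u\in I$ has an uncovered neighbor $v$, and let $(v,a,w,b)$ be the link of $u$. None of $u$, $a$ and $b$ lies in $C\cup C'$. Remove $v$ from $C\cup C'$ if it lies there. Add $u$ to one of $C$ and $C'$ that does not contain $w$, and add $v$ to the other. The two sets remain disjoint. They also remain independent, because $u$ is the only neighbor of $v$ in their union, and the only possible neighbors of $u$ there are $v$ and $w$. The union has grown, so covered vertices stay covered, and $v$ is now covered too. Repeat this step until every vertex of $N[I]$ is covered.

A vertex that is still uncovered lies outside $N[I]$ and has even degree less than $12$. By the maximality of $I$, it is not a $4$-vertex. Its degree is therefore $6$, $8$ or $10$. Observation~\ref{obs:extend} with $k=2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The hypothesis implies that $G$ has at least four vertices. It remains true if we add the four vertices of a $K_4$ to $K$. So we may assume that every vertex outside $K$ has degree at least four.

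Let $v\notin K$. Since $K$ meets every face, it contains at least one of any two consecutive vertices of the link of $v$. Hence $v$ has at least three neighbors in $K$, unless $v$ is a $4$-vertex with link $(p,x,q,y)$, where $p,q\in K$ and $x,y\notin K$. In this case we call $v$ \emph{special}, with \emph{poles} $p$ and $q$. Let $I$ be an independent set of special vertices that is maximal under inclusion, and put
\[
Y=N(I)\setminus K,\qquad W=V(G)\setminus(K\cup I\cup Y).
\]
No vertex of $W$ is special, so each has at least three neighbors in $K$.

For each $w\in W$, delete all edges at $w$ except three that lead to $K$, and then replace $w$ by a triangle on its three remaining neighbors. Replace each $u\in I$ by an edge between its poles. The result is a loopless planar graph that contains $G[K\cup Y]$. Color it properly with $0,1,2,3$. We regard the vertices that receive $0$, and all vertices of $I\cup W$, as uncolored. This is a partial proper $3$-coloring of $G$.

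Call a vertex \emph{satisfied} if its neighbors in $G$ carry at least two of the colors $1,2,3$. Each vertex of $K\cup W$ has three neighbors in $K$ that received distinct values, because of the odd cycle or the added triangle. So these vertices are satisfied through their neighbors in $K$.

Now let $u\in I$ have link $(p,x,q,y)$ and poles $p,q$. The vertices $p$, $q$ and $x$ received distinct values. Hence either both poles are colored, with different colors, or one pole and $x$ are colored. In both cases $u$ is satisfied. It follows that all vertices of $K\cup W\cup I$ stay satisfied under any change that keeps the partial coloring proper, uncolors no vertex, and does not alter $K$.

Suppose that some $x\in Y$ is not satisfied. Choose a neighbor $u\in I$ of $x$, with link $(p,x,q,y)$ and poles $p,q$. Exactly one pole is colored, say with $j$, and every colored neighbor of $x$ has color $j$. The vertex $u$ is adjacent to both $x$ and that pole, so it is uncolored. Give $u$ a color different from $j$ and from the color of $y$, if $y$ has one. Give $x$ the color different from $j$ and from that of $u$. This change is of the permitted kind. Each such step colors one more vertex of $I$, so after finitely many steps every vertex is satisfied. Observation~\ref{obs:extend} with $k=3$ now gives three disjoint maximal independent sets.

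For the last sentence of the theorem, take $K$ to be the set of vertices that lie in a $K_4$.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:three} implies the Four Color Theorem, and so would a positive answer to the question of Goddard and Henning. To see this, insert a $3$-vertex into every face of a triangulation $T$, and take three disjoint maximal independent sets of the resulting graph. Each of them meets the closed neighborhood of every inserted vertex. So at most one vertex of each face of $T$ lies in none of them. The vertices of $T$ that lie in none are therefore independent, and they serve as a fourth color class.

Francis, Illickan, Jose and Rajendraprasad~\cite{FIJR} constructed non-simple triangulations with $\iota(G)\ge n/3$ and asked for a matching upper bound. The correct constant for such graphs is $1/2$. For $k\ge1$, replace each edge of a plane $K_4$ by $k+1$ parallel edges. In each of the $6k$ faces of length two, insert a vertex adjacent to both vertices of that face. This gives a non-simple triangulation $G$ on $n=6k+4$ vertices. A maximal independent set consists either of all $6k$ inserted vertices, or of one vertex of the $K_4$ and the $3k$ inserted vertices not adjacent to it. Thus $\iota(G)=3k+1=n/2-1$. Moreover, any two of these sets intersect, so Theorem~\ref{thm:two} needs $G$ to be simple. In the other direction, Goddard and Henning~\cite{GH20} proved that $\iota(G)\le n/2$ for every planar graph of minimum degree at least two. This applies to the underlying simple graph of any loopless triangulation.

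The threshold $12$ enters our proofs only through Claim~\ref{cl:four}. For critical vertices of degree $8$ or $10$ the same argument guarantees three opposite chains, and for degree $6$ it guarantees two. These numbers are too small for Claim~\ref{cl:hall}. We do not know whether $12$ can be replaced by $6$ in Theorem~\ref{thm:color}, or whether $S$ needs to be independent there. Removing the three exceptional degrees from Theorem~\ref{thm:two} is a necessary step towards a positive answer to the question of Goddard and Henning.

\begin{thebibliography}{99}

\bibitem{AH}
K.~Appel and W.~Haken, Every planar map is four colorable. Part I: Discharging, \emph{Illinois J. Math.} 21 (1977), 429--490.

\bibitem{AHK}
K.~Appel, W.~Haken and J.~Koch, Every planar map is four colorable. Part II: Reducibility, \emph{Illinois J. Math.} 21 (1977), 491--567.

\bibitem{AKKNO}
Y.~Asayama, Y.~Kawasaki, S.-J.~Kim, A.~Nakamoto and K.~Ozeki, $3$-dynamic coloring of planar triangulations, \emph{Discrete Math.} 341 (2018), 2988--2994.

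\bibitem{BFG}
F.~Botler, C.~G.~Fernandes and J.~Guti\'errez, Independent dominating sets in planar triangulations, \emph{Electron. J. Combin.} 31(2) (2024), P2.12.

\bibitem{FIJRtotal}
P.~Francis, A.~M.~Illickan, L.~M.~Jose and D.~Rajendraprasad, Disjoint total dominating sets in near-triangulations, arXiv:2205.06464 (2022).

\bibitem{FIJR}
P.~Francis, A.~M.~Illickan, L.~M.~Jose and D.~Rajendraprasad, Maximal independent sets in planar triangulations, arXiv:2410.21808 (2024).

\bibitem{GH20}
W.~Goddard and M.~A.~Henning, Independent domination, colorings and the fractional idomatic number of a graph, \emph{Appl. Math. Comput.} 382 (2020), 125340.

\bibitem{HK}
F.~Hoffmann and K.~Kriegel, A graph-coloring result and its consequences for polygon-guarding problems, \emph{SIAM J. Discrete Math.} 9 (1996), 210--224.

\bibitem{Lov}
L.~Lov\'asz, A generalization of K\H{o}nig's theorem, \emph{Acta Math. Acad. Sci. Hungar.} 21 (1970), 443--446.

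\bibitem{MT}
L.~R.~Matheson and R.~E.~Tarjan, Dominating sets in planar graphs, \emph{European J. Combin.} 17 (1996), 565--568.

\end{thebibliography}

\end{document}
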